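\documentclass[onecolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\rf}{\mathrm{ref}}
\begin{document}

\title{Inelastic Collision of a Kink-Soliton with a Breather in a Fermi-Pasta-Ulam Chain: Reflected Pulse and Negative Recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent The collision of a soft kink-soliton with a low amplitude breather in the quartic Fermi-Pasta-Ulam (FPU) chain is described with rigorous error bounds. Both amplitudes are of order $\eps$, and the description holds from $t=-\infty$ up to times of order $\eps^{-3}|\ln\eps|$. Multiple scale analysis had predicted that the two objects are merely shifted and that the breather comes to rest again. The predicted shift of the breather is proved here, and the advance of the kink is shown to be one half of the predicted value. It is further proved that the collision is inelastic and that the breather does not stop. A sound pulse of explicit shape is reflected, and its energy, of order $\eps^5$, is taken from the kink. The breather acquires an explicit velocity of order $\eps^4$, directed towards the side from which the kink came. Within the time interval covered, this drift becomes much larger than the shift.
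\end{abstract}
\maketitle

\section{Introduction}

An anharmonic chain can localize energy at both ends of its phonon band. In the Fermi-Pasta-Ulam (FPU) chain with quartic interaction, long waves form supersonic kink-solitons \cite{fw,fp}, and vibrations just above the band edge form discrete breathers \cite{st,james}. Both are exact solutions. Their collision is the simplest process in which a sound pulse acts on a localized vibration, and it has been proposed as a way of moving such vibrations in lattices and in easy-plane magnets \cite{kh}.

The process was studied by Khomeriki \cite{kh}, numerically and by a formal multiple scale expansion of the type introduced in Ref.~\cite{oy}. For a kink of stiffness $A$ and a breather of amplitude $B$ he found that both keep their shapes, that the breather is shifted by $\sqrt6|A|/2$ and is then static, and that the kink arrives earlier by $2\sqrt6|B|$. That expansion contains no reflected wave and comes with no error estimate.

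Rigorous results are available for related problems. The nonlinear Schr\"odinger (NLS) approximation of oscillator chains is justified for times of order $\eps^{-2}$, where $1/\eps$ is the width of the packet \cite{gm}. On the same time scale, phase and envelope shifts have been justified for collisions of two NLS packets \cite{ccsu,suw}. The generalized Korteweg-de Vries (KdV) approximation, for long waves alone, reaches times $\eps^{-3}|\ln\eps|$ in the integrable cases \cite{kp}. Hoffman and Wayne \cite{hw} treated the head-on collision of two small FPU solitons of KdV type for all times and bounded the radiation from above. Inelasticity was proved for soliton collisions in the quartic KdV equation by Martel and Merle \cite{mm}. Scattering of linear phonons by FPU breathers has also been studied \cite{fmf}. I know of no earlier rigorous description of the kink-breather collision, and of no calculation of its energy loss or recoil.

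In the present paper the outcome of this collision is determined for small and comparable $A,B>0$. Let the kink travel to the left. Then the breather is shifted to the right by $l$ and the kink is advanced by $\Delta$, where
\begin{equation}
l=\frac{\sqrt6}{2}A,\qquad \Delta=\sqrt6\,B. \label{shifts}
\end{equation}
The kink gives the energy $E_\rf$ to a reflected pulse, and the breather moves to the right with velocity $v$, where
\begin{equation}
E_\rf=\frac{3\sqrt6}{\pi^2}B^5I,\qquad v=\frac{9}{\pi^2}B^4I,\qquad
I=\int_{-\infty}^{\infty}\frac{z^4\,dz}{\sinh^2z\,\cosh^2(Bz/2A)}. \label{recoil}
\end{equation}
The precise statement is the Theorem in Sec.~\ref{after}. Motion of a soliton towards the source of a wave is known in continuum models as negative radiation pressure \cite{flr}. For dark solitons it has been attributed to a negative effective mass \cite{bec}, and the mechanism here is of that kind.

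The drift $vt$ competes with $l$ only when $t\sim\eps^{-3}$, well beyond the NLS time scale. The proof therefore has three parts. The collision is described by an approximate solution that extends the one of Ref.~\cite{kh}. The recoil is extracted from conservation laws, in the spirit of Whitham's averaging \cite{wh}. Finally, an estimate for the linearized chain, based on Weinstein's inequality for the NLS soliton \cite{we}, carries the description to long times. First the kink and the breather are recalled in the form needed for these steps.

\section{Kink-Soliton, Breather and Incoming State at Low Amplitude}

The infinite chain is governed by
\begin{equation}
\ddot u_n=(u_{n+1}-u_n)+(u_{n-1}-u_n)+(u_{n+1}-u_n)^3+(u_{n-1}-u_n)^3. \label{fpu}
\end{equation}
Let us collect velocities and strains in one sequence on $\frac12\mathbb Z$, namely $y(n)=\dot u_n$ and $y(n+\frac12)=u_{n+1}-u_n$. The scalar product and norm of $\ell^2(\frac12\mathbb Z)$ are written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. With $D=-i\partial_x$ put
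\[
\delta=2i\sin(D/2),\qquad \cC=\cos(D/2),\qquad \sigma=e^{2\pi ix},\qquad \Pi=(1-\sigma)/2 .
\]
Thus $\delta y(x)=y(x+\frac12)-y(x-\frac12)$, and $\Pi$ selects the half-integer sites. Equation (\ref{fpu}) becomes
\begin{equation}
\dot y=\delta H'(y),\qquad H(y)=\sum_x\Bigl(\tfrac12y^2+\tfrac14\Pi y^4\Bigr),\qquad H'(y)=y+\Pi y^3. \label{ham}
\end{equation}
The operator $\delta$ is bounded and skew-symmetric, $H$ is conserved, and solutions in $\ell^2$ are global.

The symbol $[\rho,p,S,P]$ will denote the sequence equal to $\rho+S\sin\pi x$ at half-integers and to $p+P\cos\pi x$ at integers. The four envelopes are functions on the real line. Substitution shows that this sequence solves (\ref{ham}) whenever
\begin{align}
\dot\rho&=\delta p,& \dot p&=\delta(\rho+\rho^3+3\rho S^2), \label{low}\\
\dot S&=-2\cC P,& \dot P&=2\cC(S+S^3+3\rho^2S). \label{high}
\end{align}
No rotating wave approximation is involved.

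Throughout, $\eps=B$ is small and $A/B$ stays in a fixed compact subset of $(0,\infty)$. Constants may depend on this subset. We set
\[
c^2=1+A^2/2,\qquad \omega^2=4+6B^2,\qquad \theta=\omega t+\theta_0,\qquad t_1=\eps^{-1}\ln^2\eps ,
\]
with an arbitrary phase $\theta_0$. The notation $\Ot(\eps^a)$ means $O(\eps^a|\ln\eps|^C)$.

Envelopes will depend on $(x,t,\theta)$, periodically in $\theta$, and a dot means $\partial_t+\omega\partial_\theta$. They will be \emph{slow}: up to a large fixed order, each derivative $\partial_x$ or $\partial_t$ improves their bounds by a factor $\eps$, and $\partial_\theta$ preserves them. For $|t|\le t_1$ they decay exponentially, on the scale $1/\eps$, outside an interval of length $O(t_1)$. An envelope of size $O(\eps^a)$ then has norm $\Ot(\eps^{a-1/2})$.

Terms of size $O(\eps^{10})$ are called \emph{negligible} and are dropped from identities involving envelopes. Two facts hold with this accuracy. First, by Poisson summation, the sum of a slow localized function over $\mathbb Z$ or $\mathbb Z+\frac12$ equals its integral, and its alternating sum vanishes. Second, write $\delta=q(D)\partial_x$ with $q(k)=\sin(k/2)/(k/2)$. On slow functions $\cC$ and $q(D)$ are inverted by the Taylor polynomials of degree $20$ of the reciprocal symbols. These differential operators are denoted by $\cC^{-1}$ and $q^{-1}$.

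Let us begin with the kink. The envelopes $\rho=K(x+ct)$, $p=K_*(x+ct)$, $S=P=0$ solve (\ref{low}) if
\[
K=\frac{q^2(D)}{c^2-q^2(D)}K^3,\qquad K_*=c^{-1}q(D)(K+K^3).
\]
We use the fixed point method of Friesecke and Pego \cite{fp}. Let $k=\sqrt6Az$ with $|\mathrm{Im}\,z|\le\frac12$. For small $|k|$ one has $c^2/q^2-1=d+O(|d|^2)$ with $d=A^2(1+z^2)/2$. For the other $k$, $|q|$ stays below a constant smaller than one. Therefore
\[
\frac{A^2q^2}{c^2-q^2}=\frac{2}{1+z^2}+O(\eps^2)
\]
uniformly in the strip. In the variable $X=\sqrt6Ax$, the equation for $K/A$ is thus an $O(\eps^2)$ perturbation of $Q=2(1-\partial_X^2)^{-1}Q^3$. We consider it for even functions with norm $\|Q\cosh(X/2)\|_{H^s}$, where $s$ is large and fixed. The limit equation has the solution $Q=\sech X$, and its linearization is
\begin{equation}
1-6(1-\partial_X^2)^{-1}Q^2. \label{lin}
\end{equation}
This is a compact perturbation of the identity. Its only decaying null function is the odd function $Q'$, so it is invertible on even functions. The contraction principle gives an exact kink with
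\begin{equation}
K=A\sech(\sqrt6Ax)+O(\eps^3),\qquad K_*=K+O(\eps^3), \label{kink}
\end{equation}
where the remainders are slow and exponentially localized.

For the breather we take $\rho=p=0$ and $S=b(x,\theta)=\sum_{j\ \mathrm{odd}}b_j(x)\cos j\theta$. The equation is
\begin{equation}
\omega^2b_{\theta\theta}+4\cC^2(b+b^3)=0, \label{beq}
\end{equation}
that is, $b_j=\Omega(j^2\omega^2-\Omega)^{-1}(b^3)_j$ with $\Omega=4\cos^2(k/2)$. On the line let us replace $\Omega$ by $\Omega/(1+k^{20})$. The multipliers with $j\ge3$ are uniformly bounded. For $k=\sqrt6Bz$, the one with $j=1$ equals $4/[6B^2(1+z^2)]+O(1)$ in the same strip as before. The limit equation for $b/2B$ has the solution $Q\cos\theta$. Its linearization is triangular, with (\ref{lin}) on the first harmonic and the identity on the others. Hence there is a slow, even, exponentially localized function
\begin{equation}
b=f(x)\cos\theta+O(\eps^3),\qquad f=2B\sech(\sqrt6Bx), \label{br}
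\end{equation}
which satisfies (\ref{beq}) up to $O(\eps^{21})$.

An exact lattice breather lies negligibly close to $b$. To see this, use the unmodified $\Omega$ on even sequences over $X\in\eta(\mathbb Z+\frac12)$, $\eta=\sqrt6B$, with the norm $\sup_Xe^{|X|/2}\|\cdot\|_{H^1(d\theta)}$. The multipliers with $j\ge3$ are bounded by a Neumann series. The first one equals $-1+\omega^2(\eta^2-\delta^2)^{-1}$, and this resolvent has the kernel $e^{-\eta'|n|}/(2\sinh\eta')$ with $2\sinh(\eta'/2)=\eta$. Up to $O(\eps^2)$, the linearization at $b$ is therefore triangular, with a Riemann sum for (\ref{lin}) on the first harmonic.

This discrete operator has index zero, and its inverse is bounded uniformly in $\eps$. Otherwise there would be normalized almost null sequences as $\eps\to0$. Their images under the integral term are uniformly Lipschitz and $O(e^{-3|X|/4})$. By the Arzel\`a-Ascoli theorem a subsequence would converge to a nonzero even null function of (\ref{lin}), which is impossible. A second contraction now gives an exact solution of (\ref{beq}) on the lattice within $O(\eps^{19})$ of $b$. The corresponding $P$ is the primitive of zero mean in (\ref{high}). This is the odd parity breather, whose existence is known from Ref.~\cite{james}. We denote it by $y_b^{\rm ex}(t)$.

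Let us introduce the translates
\[
y_K(z)=[K(x+z),K_*(x+z),0,0],\qquad
y_b(z,\theta)=\bigl[0,0,b(x-z,\theta),-\tfrac\omega2\cC^{-1}b_\theta(x-z,\theta)\bigr].
\]
The difference $y_b^{\rm ex}(t)-y_b(0,\theta)$ is negligible, and
\begin{equation}
y_b(0,\theta)=f\sin(\pi x+\theta)+O(\eps^3),\qquad H(y_b)=E_b+O(\eps^3),\qquad E_b=\tfrac12\!\int f^2dx=\frac{4B}{\sqrt6}. \label{lead}
\end{equation}

Finally we define the collision. Put $y^-=y_K(ct)+y_b^{\rm ex}(t)$. The cross terms in $(y^-)^3$ have norm $O(\eps^{5/2}e^{-\nu\eps|t|})$ for some fixed $\nu>0$. As in the construction of fast soliton trains \cite{llt}, consider for $t\le0$ the equation
\[
w(t)=\int_{-\infty}^te^{(t-t')\delta}\,\delta\Pi\bigl[(y^-+w)^3-y_K^3-(y_b^{\rm ex})^3\bigr]dt' .
\]
In the norm $\sup e^{\nu\eps|t|}\|w(t)\|$, its right side has Lipschitz constant $O(\eps)$ as long as $\|w(t)\|\le\eps$, and it maps a ball of radius $O(\eps^{3/2})$ into itself. Hence (\ref{ham}) has exactly one solution with
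\begin{equation}
\|y(t)-y^-(t)\|=O(e^{-\nu\eps|t|}),\qquad t\to-\infty . \label{in}
\end{equation}
This is the \emph{incoming solution}. At $t=-t_1$ it differs negligibly from $y^-$.

\section{Collision of the Kink-Soliton with the Breather}

\subsection{Shifts and Reflected Pulse}

For an approximate solution $Y$ let $R=\dot Y-\delta H'(Y)$ be its residual. The error $w=y-Y$ obeys
\begin{equation}
\dot w=\delta\bigl[(1+3\Pi Y^2)w+\Pi(3Yw^2+w^3)\bigr]-R. \label{err}
\end{equation}

Let $g(x)$ be the mean of $b^2$ over $\theta$, and let $h$ be the solution of $\omega h_\theta=b^2-g$ with zero mean. Define
\begin{align*}
\xi(s)&=\tfrac32\int_{-\infty}^sK^2(z)\,dz,\qquad \lambda=\tfrac32K(x+ct)\int_x^\infty g(z)\,dz,\\
\mu&=-\tfrac32\int_{-\infty}^xg(z)K\bigl((1+c)z+c(t-x)\bigr)dz .
\end{align*}
Here $\xi=O(\eps)$, while $g,h,\lambda,\mu$ are $O(\eps^2)$. For $|t|\le t_1$ we take $Y=[\rho,p,S,P]$ with
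\begin{equation}
\begin{aligned}
\rho&=K+\lambda_x+\mu_x,& p&=K_*+\lambda_x-\mu_x+3\delta(Kh),\\
S&=(1-\xi')\,b(x-\xi,\theta+2\xi),\qquad& P&=-\tfrac12\cC^{-1}\dot S,
\end{aligned}\label{ansatz}
\end{equation}
where $K$, $K_*$ and $\xi$ are evaluated at $x+ct$. The shifts of the two arguments of $b$ are those of Ref.~\cite{kh}. The function $\mu$ describes the reflected wave.

Let us check (\ref{high}) first. Use $4\cC^2=4+\partial_x^2+O(\partial_x^4)$, $\xi'=O(\eps^2)$ and $\xi''=O(\eps^3)$. With all expressions in $b$ evaluated at the shifted arguments, we get, up to $O(\eps^5)$,
\begin{align*}
\ddot S&=(1-\xi')\omega^2b_{\theta\theta}+8\xi'b_{\theta\theta}-2\xi''b_\theta-4\xi'b_{x\theta},\\
4\cC^2(S+S^3)&=(1-\xi')\,4\cC^2(b+b^3)+2\xi''b_\theta+4\xi'b_{x\theta},\\
12\cC^2(\rho^2S)&=8\xi'b .
\end{align*}
By (\ref{beq}) the sum is $8\xi'(b_{\theta\theta}+b)+O(\eps^5)$, and by (\ref{br}) this is $O(\eps^5)$.

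For (\ref{low}) we use
\[
\lambda_t-\lambda_x=\tfrac32gK+O(\eps^5),\qquad \mu_t+\mu_x=-\tfrac32gK .
\]
The residuals of the two equations are
\begin{equation}
-3\delta^2(Kh)\qquad\text{and}\qquad 3\delta\bigl(cK'h+Kb^2-\rho S^2\bigr), \label{lowres}
\end{equation}
plus terms $O(\eps^6)$ that do not depend on $\theta$. Since $S-b=O(\eps^2)$, each expression in (\ref{lowres}) is $\delta$ applied to a slow function of size $O(\eps^4)$.

Consequently $\|R\|=\Ot(\eps^{9/2})$. At $t=-t_1$ the error is negligible. As long as $\|w\|\le\eps$, Eq.~(\ref{err}) gives $d\|w\|/dt\le C\eps^2\|w\|+\|R\|$. Since $\eps^2t_1\to0$, we conclude that
\begin{equation}
\|w(t)\|=\Ot(\eps^{7/2}),\qquad |t|\le t_1. \label{w1}
\end{equation}

At $t=t_1$ the sequence $Y$ consists of three pieces with negligible overlap. Put
\begin{equation}
l_*=\tfrac32\int K^2dx=l+O(\eps^3),\qquad \Delta_*=\tfrac32\int g\,dx=\Delta+O(\eps^3),\qquad \phi=\theta+2l_* . \label{star}
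\end{equation}
The left piece is $[K+\Delta_*K',K_*+\Delta_*K',0,0]$, which equals $Y_K=y_K(ct_1+\Delta_*)$ up to slow terms $O(\eps^5)$. The middle piece is $Y_b=y_b(l_*,\phi)$. The right piece is $Y_\rf=[\mu_x,-\mu_x,0,0]$, where $\mu=M(x-t_1)+O(\eps^4)$ and
\begin{equation}
M(s)=-3AB^2\int_{-\infty}^\infty\sech^2(\sqrt6Bz)\,\sech\bigl(\sqrt6A(2z-s)\bigr)dz. \label{M}
\end{equation}
Thus a displacement pulse $u_n\simeq M(n-t)$ leaves to the right. Its Fourier transform is
\begin{equation}
\widehat M(k)=-\frac{\pi^2k}{\sqrt6\,\sinh\dfrac{\pi k}{\sqrt6B}\,\cosh\dfrac{\pi k}{2\sqrt6A}} . \label{Mhat}
\end{equation}
By Plancherel's formula its energy $\int M'^2ds$ is the quantity $E_\rf$ in (\ref{recoil}).

\subsection{Balance of Energy, Action and Pseudomomentum}

A velocity of order $\eps^4$ changes the breather by $O(\eps^{7/2})$ in norm, so it is hidden in the error (\ref{w1}). Two components of $w$ must be found more accurately.

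For $j=x$ or $j=\theta$ let $\partial_j$ act on the envelopes, and define
\begin{equation}
Z_j=\bigl[\delta^{-1}\partial_jp,\ \delta^{-1}\partial_j\rho,\ \tfrac12\cC^{-1}\partial_jP,\ -\tfrac12\cC^{-1}\partial_jS\bigr],\qquad \delta Z_j=\partial_jY. \label{Z}
\end{equation}
Here $\delta^{-1}\partial_x=q^{-1}$, $\delta^{-1}\partial_\theta p=3Kh_\theta$ and $\partial_\theta\rho=0$. In particular $\|Z_j\|=\Ot(\eps^{1/2})$. From (\ref{err}),
\begin{equation}
\frac{d}{dt}\langle Z_j,w\rangle=\bigl\langle\dot Z_j-(1+3\Pi Y^2)\delta Z_j,w\bigr\rangle-\bigl\langle\delta Z_j,\Pi(3Yw^2+w^3)\bigr\rangle-\langle Z_j,R\rangle. \label{pair}
\end{equation}
Differentiating the definition of $R$ shows that the first vector on the right is $\delta^{-1}\partial_jR$. Its norm is $\Ot(\eps^{7/2})$; for $j=\theta$ this uses the form (\ref{lowres}). By (\ref{w1}) the first two terms of (\ref{pair}) are $\Ot(\eps^7)$, and their integrals over $|t|\le t_1$ are $\Ot(\eps^6)$.

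The last term is a function of $(t,\theta)$ of size $\Ot(\eps^5)$, slow in $t$. Its nonzero harmonics in $\theta$ are negligible at $t=\pm t_1$, because the breather is then free. Two integrations by parts against $e^{im\theta}$, $m\ne0$, show that these harmonics contribute $\Ot(\eps^6)$ to the integral.

It remains to treat the mean over $\theta$, denoted by a bar. The quantity $\langle Z_j,\delta H'(Y)\rangle=-\langle\partial_jY,H'(Y)\rangle$ is a sum of $\partial_j$-derivatives of the energy density. Its mean vanishes, by periodicity for $j=\theta$ and by Poisson summation for $j=x$. Moreover, the map $Y\mapsto Z_j$ is symmetric for the averaged scalar product, as integration by parts in (\ref{Z}) shows. (The component $3Kh_\theta$ does not contribute, since $\rho$ is independent of $\theta$.) Hence
\[
\overline{\langle Z_j,R\rangle}=\overline{\langle Z_j,\dot Y\rangle}=\frac12\frac{d}{dt}\overline{\langle Z_j,Y\rangle}.
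\]
We have proved that the action $J_\theta$ and the pseudomomentum $J_x$ satisfy
\begin{equation}
J_j(t_1)-J_j(-t_1)=\Ot(\eps^6),\qquad J_j=\tfrac12\overline{\langle Z_j,Y\rangle}+\langle Z_j,w\rangle . \label{J}
\end{equation}

Now write $y(t_1)=Y_K+Y_b+Y_\rf+w_1$. This moves a slow, $\theta$-independent term of norm $O(\eps^{9/2})$ from $Y$ to $w$. By the symmetry just mentioned the first order changes of $J_j$ cancel, so $J_j$ changes by $\Ot(\eps^8)$ only. Let $Z_j^K$ and $Z_j^b$ be the vectors (\ref{Z}) built from $Y_K$ and $Y_b$. The equations of the free kink and breather give
\[
H'(Y_K)=cZ_x^K,\qquad H'(Y_b)=\omega Z_\theta^b .
\]
The contributions of the kink and of the breather to $H$ and to $\frac12\overline{\langle Z_j,Y\rangle}$ do not depend on their positions and phases. Up to $O(\eps^7)$, the pulse contributes $E_\rf$ to $H$, $-E_\rf$ to $J_x$ and nothing to $J_\theta$. Its cross terms with $w_1$ are $\Ot(\eps^{5/2+7/2})$. Conservation of $J_\theta$, $H$ and $J_x$ therefore reads, up to $\Ot(\eps^6)$,
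\begin{align*}
\langle Z_\theta^b,w_1\rangle&=0,\\
E_\rf+c\langle Z_x^K,w_1\rangle+\omega\langle Z_\theta^b,w_1\rangle&=0,\\
-E_\rf+\langle Z_x^K,w_1\rangle+\langle Z_x^b,w_1\rangle&=0 .
\end{align*}
Since $c=1+O(\eps^2)$, we obtain with the same accuracy
\begin{equation}
\langle Z_\theta^b,w_1\rangle=0,\qquad \langle H'(Y_K),w_1\rangle=-E_\rf,\qquad \langle Z_x^b,w_1\rangle=2E_\rf. \label{balance}
\end{equation}

\subsection{Small Perturbations on Long Time Intervals}

The energy estimate used for (\ref{w1}) allows growth at the rate $\eps^2$. This will now be reduced to $\eps^3$. Put
\[
V=3K^2(x+ct+\Delta_*)+3f^2\cos^2\phi,\qquad
\zeta=\eps^{-1/2}|\langle f\sin(\pi x+\phi),w\rangle|+\eps^{-3/2}|\langle f'\cos(\pi x+\phi),w\rangle| .
\]
We show that every real solution of $\dot w=\delta(1+\Pi V)w+G$ in $\ell^2$ satisfies, for $t\ge t_1$,
\begin{equation}
\|w(t)\|\le C\|w(t_1)\|+C\int_{t_1}^t\bigl(\eps^3\|w\|+\eps^2\zeta+\|G\|\bigr)dt', \label{key}
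\end{equation}
with $C$ independent of $\eps$ and $t$. No smoothness or localization of $w$ is assumed.

In this subsection $\approx$ means equality up to terms of norm $O(e)$, where $e=\eps^3\|w\|+\|G\|$. Write $V=V_0+W\cos2\phi$, with $W=\frac32f^2$ and $V_0=3K^2+W$. The functions $V_0$ and $W$ are $O(\eps^2)$, and their derivatives are $O(\eps^3)$. A smooth $4\pi$-periodic multiplier has a rapidly decaying kernel, so its commutators with $V_0$ and $W$ are $O(\eps^3)$.

Fix a small number $k_0$, independent of $\eps$. Let $\chi$ be a real smooth $4\pi$-periodic cutoff, symmetric about $\pi$, equal to one near $\pi$ and supported in $|k-\pi|\le k_0$. Then $\chi(k+2\pi)=\chi(-k)$. The function $\chi_0=1-\chi(k)-\chi(-k)$ is $2\pi$-periodic, so $\chi_0(D)$ commutes with $\Pi$.

\emph{Away from the band edge.} For $z=\chi_0(D)w$ we have $\dot z\approx\delta(1+\Pi V)z$. For a multiplier $m$ introduce the bilinear expression $N_m=\sum_xz\,m(D)(\sigma Wz)$. Note that $\langle z,\delta Wz\rangle=\frac12\langle z,[\delta,W]z\rangle$ and $\sigma\delta=-\delta\sigma$. It follows that, up to $O(e\|z\|)$,
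\[
\frac{d}{dt}\frac12\langle(1+\Pi V_0)z,z\rangle=-\frac12\mathrm{Re}\bigl(e^{2i\phi}N_\delta\bigr),\qquad
\frac{d}{dt}\bigl(e^{2i\phi}N_m\bigr)=e^{2i\phi}N_{2(i\omega-\delta)m}.
\]
On the support of $\chi_0$ the symbol of $i\omega-\delta$ is bounded away from zero. Choose a smooth $m$ that equals $\delta/[2(i\omega-\delta)]$ there. The function
\[
\mathcal E=\tfrac12\langle(1+\Pi V_0)z,z\rangle+\tfrac12\mathrm{Re}\bigl(e^{2i\phi}N_m\bigr)=\bigl(\tfrac12+O(\eps^2)\bigr)\|z\|^2
\]
then satisfies $|\dot{\mathcal E}|\le Ce\|z\|$. Thus $\|z(t)\|$ is bounded by the right side of (\ref{key}).

\emph{Normal form at the band edge.} Define $a$ by $2i\chi(D)w=e^{i(\pi x+\phi)}a$. The spectrum of $a$ lies in $|k|\le k_0$, and $w=z+\mathrm{Im}(e^{i(\pi x+\phi)}a)$. Using $\chi(D)\sigma w=\sigma\overline{\chi(D)w}$, where the bar now denotes complex conjugation, we find
\begin{equation}
\cT a\approx i\cC V\bigl(a+e^{-2i\phi}\bar a\bigr),\qquad \cT=\frac{d}{dt}+i\Lambda(D),\qquad \Lambda(k)=\omega-2\cos\frac k2. \label{aeq}
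\end{equation}
Apart from the factor $i\cC$, the right side consists of $W(a+\frac12\bar a)$, of $3K^2a=2\xi'a$, and of terms $e^{ij\phi}Ua$ with $j=\pm2$ and $e^{ij\phi}U\bar a$ with $j=-2,-4$. Here $U$ is $W/2$ or $V_0$, and $\xi=\xi(x+ct+\Delta_*)$. We have $\|\cT a\|\le C(\eps^2\|w\|+\|G\|)$, $\xi=O(\eps)$ and $i[\Lambda,\xi]=\Lambda'(D)\xi'+O(\eps^3)$. Therefore
\begin{gather*}
\cT(e^{ij\phi}Ua)\approx ij\omega\,e^{ij\phi}Ua,\qquad
\cT(e^{ij\phi}U\bar a)\approx i(j\omega+2\Lambda)\,e^{ij\phi}U\bar a,\\
\cT(\xi a)\approx(c+\Lambda')\,\xi'a .
\end{gather*}
The three symbols on the right are bounded away from zero for $|k|\le2k_0$. Up to $O(\eps^3\|w\|)$, the products on which they act have spectrum in $|k|\le k_0$. We may therefore divide by these symbols, cutting off smoothly within $|k|\le2k_0$, and subtract the resulting corrections from $a$. This gives $\tilde a=a+O(\eps\|a\|)$, with spectrum in $|k|\le2k_0$, such that
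\begin{equation}
\cT\tilde a\approx\tfrac i2(\cC W+W\cC)\bigl(\tilde a+\tfrac12\bar{\tilde a}\bigr). \label{nf}
\end{equation}

Identify $\tilde a$ with its band-limited interpolant on the line. This is a constant multiple of an isometry. It commutes with multiplication by $W$ up to exponentially small terms, because $\widehat W(k)$ decays like $e^{-|k|/C\eps}$. For the same reason the symbols in (\ref{nf}) may be changed for $|k|\ge3k_0$. By a smooth even convex interpolation we make $\cC=1$ and $\Lambda=\omega-2+k^2/4$ for $|k|\ge4k_0$.

Now put $X=\sqrt6Bx$, $\tau=\frac32B^2t$ and $\tilde a=\eps^{1/2}(\alpha+i\beta)$. The $L^2(dX)$ norm of $\psi=(\alpha,\beta)$ is comparable to $\|a\|$, and
\begin{equation}
\psi_\tau=\mathcal J\widetilde L\psi+F,\qquad \|F\|_{L^2}\le C\eps^{-2}e,\qquad
\mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \label{model}
\end{equation}
The operator $\widetilde L$ is symmetric and independent of time. We compare it with
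\[
L=\mathrm{diag}(L_+,L_-),\qquad L_+=1-\partial_X^2-6Q^2,\qquad L_-=1-\partial_X^2-2Q^2 .
\]
The modified symbols satisfy $\cC-1=O(\min(k^2,k_0^2))$ and $\Lambda-\frac32B^2-k^2/4=O(\eps^4+k^2\min(k^2,k_0^2))$. Hence
\begin{equation}
|((\widetilde L-L)\psi,\psi)|\le C(k_0^2+\eps^2)\|\psi\|_{H^1}^2,\qquad \|(\widetilde L-L)\psi_0\|_{L^2}=O(\eps^2), \label{close}
\end{equation}
where $C$ is absolute and $\psi_0$ is any fixed Schwartz function.

\emph{The linearized NLS flow.} With $\Gamma=Q+XQ'$ one has
\begin{equation}
L_-Q=0,\qquad L_+Q'=0,\qquad L_-(XQ)=-2Q',\qquad L_+\Gamma=-2Q. \label{ker}
\end{equation}
Weinstein's inequality \cite{we} states that $(L\psi,\psi)\ge c_0\|\psi\|_{H^1}^2$, for some $c_0>0$, whenever $\alpha\perp Q,XQ$ and $\beta\perp Q',\Gamma$. Let $\cP_1$ be the projection onto $\{Q,XQ\}^\perp$ along the span of $\Gamma$ and $Q'$. It exists because $(\Gamma,Q)=1$, $(Q',XQ)=-1$, and the other two products vanish by parity. Then $\cP=\mathrm{diag}(\cP_1,\cP_1^*)$ projects onto Weinstein's subspace, commutes with $\mathcal JL$, and satisfies $\cP\mathcal J=\mathcal J\cP^*$.

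Consider the group $\mathcal U(\tau)$ generated by $\cP\mathcal J\widetilde L\cP=\mathcal J\cP^*\widetilde L\cP$. It exists in every $H^s$, since the generator is a bounded perturbation of a skew-adjoint multiplier. It conserves $(1-\cP)\psi$ and $(\widetilde L\cP\psi,\cP\psi)$. Choose $k_0$ so small that, by (\ref{close}), the latter form is at least $\frac12c_0\|\cP\psi\|_{H^1}^2$. Then $\mathcal U(\tau)$ is bounded on $H^1$, uniformly in $\tau\in\mathbb R$ and in $\eps$. The identity $\mathcal U(\tau)^*=\mathcal J^{-1}\mathcal U(-\tau)\mathcal J$ gives the same bound on $H^{-1}$, and interpolation gives it on $L^2$.

By (\ref{close}), the operator $\cP\mathcal J\widetilde L(1-\cP)=\cP\mathcal J(\widetilde L-L)(1-\cP)$ has norm $O(\eps^2)$. Duhamel's formula for (\ref{model}) therefore bounds $\|\cP\psi\|_{L^2}$ by the right side of (\ref{key}). For the four remaining coordinates, (\ref{close}) and (\ref{ker}) give, up to $O(\eps^{-2}e)$,
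\[
(\alpha,Q)_\tau=0,\qquad(\beta,Q')_\tau=0,\qquad(\alpha,XQ)_\tau=-2(\beta,Q'),\qquad(\beta,\Gamma)_\tau=2(\alpha,Q).
\]
The Fourier transform of $fe^{i\pi x}$ is exponentially small where $\chi\ne1$. Together with $\tilde a-a=O(\eps\|a\|)$ this gives $|(\alpha,Q)|+|(\beta,Q')|\le C(\zeta+\eps\|w\|)$. Integration with $d\tau=\frac32\eps^2dt$ completes the proof of (\ref{key}).

\subsection{Motion after the Collision}\label{after}

For $t_1\le t\le\eps^{-3}|\ln\eps|$ we use the approximate solution
\[
Y^+=y_K(ct+\Delta_*)+Y_b^++y_\rf(t).
\]
The last term is the pulse (\ref{M}) propagated by the harmonic chain:
\begin{equation}
y_\rf(t)=[\rho_\rf,-\rho_\rf,0,0],\qquad \rho_\rf=\frac1{2\pi}\int ik\widehat M(k)\,e^{ikx-2it\sin(k/2)}dk. \label{yref}
\end{equation}
The middle term is a moving breather:
\[
Y_b^+=[0,0,S^+,-\tfrac12\cC^{-1}\dot S^+],\qquad S^+=b\bigl(x-x_b,\ \phi+2v(x-x_b)\bigr),\qquad x_b=l_*+vt .
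\]
The velocity $v=O(\eps^4)$ will be fixed below.

Let us estimate the residual. Up to $O(\eps^8)$,
\[
\ddot S^+=\omega^2b_{\theta\theta}-2\omega vb_{x\theta},\qquad 4\cC^2\bigl(S^++(S^+)^3\bigr)=4\cC^2(b+b^3)+4vb_{x\theta}.
\]
The sum is $O(\eps^8)$, because $\omega-2=O(\eps^2)$. Also $\|y_\rf^3\|\le\|y_\rf\|^3=O(\eps^{15/2})$.

The pulse is negligible in the region $x\le t/2$. Indeed, by (\ref{Mhat}) the part $|k|\ge1$ of (\ref{yref}) is exponentially small in norm. In the rest we move the contour to $\mathrm{Im}\,k=-\nu'\eps$, with a small fixed $\nu'>0$. The vertical segments are exponentially small, and the horizontal one is bounded by $C\exp[\nu'\eps(x-t\cos\frac12)]$. Thus the three parts of $Y^+$ have negligible overlap, and its residual satisfies
\begin{equation}
\|R^+\|=O(\eps^{15/2}). \label{Rplus}
\end{equation}

Let now $w=y-Y^+$. We have $\|y_\rf(t_1)-Y_\rf\|=\Ot(\eps^{9/2})$, since dispersion changes the pulse by the relative amount $O(\eps^3t_1)$. Expanding $Y_b^+$ about $Y_b$ we get
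\[
w(t_1)=w_1-2vx\,\partial_\theta Y_b+\Ot(\eps^{9/2})
\]
in norm. In particular $\|w(t_1)\|=\Ot(\eps^{7/2})$. By (\ref{lead}) and (\ref{Z}), with relative errors $O(\eps^2)$,
\begin{equation}
\partial_\theta Y_b=f\cos(\pi x+\phi),\qquad Z_\theta^b=\tfrac12f\sin(\pi x+\phi),\qquad Z_x^b=-\tfrac12f'\cos(\pi x+\phi). \label{Zlead}
\end{equation}
Hence, up to $O(\eps^2)$ and $O(\eps^3)$ respectively,
\[
\langle Z_\theta^b,x\partial_\theta Y_b\rangle=0,\qquad \langle Z_x^b,x\partial_\theta Y_b\rangle=-\tfrac12\int xff'dx=\tfrac12E_b .
\]
The balance relations (\ref{balance}) now give
\[
\langle Z_\theta^b,w(t_1)\rangle=\Ot(\eps^5),\qquad \langle Z_x^b,w(t_1)\rangle=2E_\rf-vE_b+\Ot(\eps^6).
\]
We therefore choose
\begin{equation}
v=2E_\rf/E_b, \label{v}
\end{equation}
which is the value in (\ref{recoil}).

Let $Z_j^+$ be the vectors (\ref{Z}) built from $Y_b^+$, and put
\[
\zeta^+=\eps^{-1/2}|\langle Z_\theta^+,w\rangle|+\eps^{-3/2}|\langle Z_x^+,w\rangle| .
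\]
At $t_1$ the relative difference between $Z_j^+$ and $Z_j^b$ is $O(\eps^3)$, so $\zeta^+(t_1)=\Ot(\eps^{9/2})$.

Consider the maximal interval on which $\|w\|\le\eps^{13/4}$. Identity (\ref{pair}) holds with $Z_j^+$, $Y^+$ and $R^+$. After the normalization used in $\zeta^+$, its three terms are $O(\eps^7\|w\|)$, $O(\eps\|w\|^2)$ and $O(\|R^+\|)$. All are $O(\eps^{15/2})$. Thus $\zeta^+=\Ot(\eps^{9/2})$ throughout the interval. Since $x_b=\Ot(\eps)$, formulas (\ref{Zlead}) hold for $Z_j^+$ with relative error $\Ot(\eps^2)$, and so
\[
\zeta\le\Ot(\eps^{9/2})+C\eps\|w\| .
\]
Furthermore, $\Pi(3(Y^+)^2-V)=\Ot(\eps^4)$ uniformly in $x$. Equation (\ref{err}) therefore has the form required in (\ref{key}), with $\|G\|\le C\eps^3\|w\|+C\eps^{15/2}$. We obtain
\[
\|w(t)\|\le\Ot(\eps^{7/2})+C_1\eps^3\int_{t_1}^t\|w\|\,dt',
\]
with $C_1\ge1$ independent of $\eps$. Gronwall's inequality gives $\|w(t)\|\le\Ot(\eps^{7/2})e^{C_1\eps^3t}$.

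Let $0<\gamma<\frac14$ and $\kappa=1/(2C_1)$. For $t\le\kappa\gamma\eps^{-3}|\ln\eps|$ the last bound is $\Ot(\eps^{7/2-\gamma/2})$. This is smaller than $\eps^{13/4}$, so the maximal interval contains all such $t$. Omitting the phase $2v(x-x_b)$ and replacing $l_*,\Delta_*$ by $l,\Delta$ changes $Y^+$ by only $O(\eps^{7/2})$ in norm.

It remains to locate the energy. At $t=t_1$, relations (\ref{balance}) show that the regions $x<-t/2$, $|x|\le t/2$ and $x>t/2$ carry the energies $H(y_K)-E_\rf$, $H(y_b^{\rm ex})$ and $E_\rf$, up to $\Ot(\eps^6)$. For later times replace their indicator functions by smooth functions of $x/t$ that vary only where $\frac14<|x|/t<\frac12$. There $Y^+$ is negligible, so the replacement costs $O(\|w\|^2)$. The energy flux is $-H'(y)(x)H'(y)(x+\frac12)$, which is quadratic in $w$ in these zones. Each smoothed energy thus changes at the rate $O(\|w\|^2/t)$, and its total change is $\Ot(\eps^{7-\gamma})$.

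We have proved the following result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $A/B$ range over a compact subset of $(0,\infty)$ and put $\eps=B$. There is $\kappa>0$ such that, for each $0<\gamma<\frac14$, all sufficiently small $\eps$ and every phase $\theta_0$, the incoming solution (\ref{in}) has the following properties. For $|t|\le t_1=\eps^{-1}\ln^2\eps$ it is given by (\ref{ansatz}) up to $\Ot(\eps^{7/2})$ in $\ell^2$. For $t_1\le t\le\kappa\gamma\eps^{-3}|\ln\eps|$,
\begin{equation}
\bigl\|y(t)-y_K(ct+\Delta)-y_b(l+vt,\ \omega t+\theta_0+2l)-y_\rf(t)\bigr\|\le\eps^{7/2-\gamma}, \label{main}
\end{equation}
with $l$, $\Delta$, $v$ and $y_\rf$ given by (\ref{shifts}), (\ref{recoil}) and (\ref{yref}). On the same interval the energies in the regions $x<-t/2$, $|x|\le t/2$ and $x>t/2$ are
\[
H(y_K)-E_\rf,\qquad H(y_b^{\rm ex}),\qquad E_\rf,
\]
respectively, up to $\Ot(\eps^6)$.}
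\medskip

The symmetry $y\to-y$ gives the same statement for an antikink. The reflected pulse changes sign, while $l$, $\Delta$, $v$ and $E_\rf$ are unchanged.

Each effect in (\ref{main}) is larger than the error. The pulse has norm of order $\eps^{5/2}$. Moving the kink or the breather by a distance $d\le1$ changes it by an amount of order $\eps^{3/2}d$. For the breather this cannot be compensated by a change of phase, since $f'\sin(\pi x+\phi)$ and $f\cos(\pi x+\phi)$ are orthogonal. Both positions are therefore determined up to $O(\eps^{2-\gamma})$, whereas $l$ and $\Delta$ are of order $\eps$ and $vt$ reaches the order $\eps|\ln\eps|$.

The sign of $v$ has a simple meaning. The breather stiffens the chain and acts on the kink as a weak mirror. When the energy $E_\rf$ is reflected at unit speed, the mirror receives the pseudomomentum $2E_\rf$ in the direction of the incident kink. The breather, however, is made of phonons at the top of the band, where $d^2\omega/dk^2=-\frac12$. With the action $E_b/2$, its effective mass is $-E_b$. It therefore moves against the push, with the velocity (\ref{v}).

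\subsection{Comparison with Earlier Analytical and Numerical Results}

The shift $l$ agrees with Ref.~\cite{kh}. The gain in the arrival time of the kink is $\Delta/c\simeq\sqrt6B$, one half of the value given there. The smaller value can be checked directly. The mean stiffness inside the breather is $1+6B^2\sech^2(\sqrt6Bx)$. The local sound velocity is its square root, and $\int3B^2\sech^2(\sqrt6Bx)\,dx=\sqrt6B$.

No new simulations are reported here, but the formulas suggest why the collision looked elastic in those of Ref.~\cite{kh}. Since $\int z^4\sinh^{-2}z\,dz=\pi^4/15$, for every ratio $A/B$ we have
\[
E_\rf<\frac{\sqrt6\,\pi^2}{5}B^5,\qquad v<\frac{3\pi^2}{5}B^4 .
\]
For $B=2A$ the values in (\ref{recoil}) are exactly one eighth of these bounds. The low amplitude run of Ref.~\cite{kh} used $A=0.2$ and $B=0.1$. If the asymptotic formulas are applied to a single collision with these values, the kink loses less than $0.03\%$ of its energy, and the drift needs more than $400$ time units to equal the shift $l\approx0.245$.

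\section{Conclusions}

A soft kink-soliton passes through a low amplitude breather without destroying it, but the collision is inelastic and leaves the breather in motion. Besides the two shifts, it produces a reflected sound pulse, an equal loss of energy by the kink, and a drift of the breather towards the source of the kink. All of these are given by explicit formulas with controlled errors. At leading order they do not depend on the phase of the breather. For the proposed use of kinks to position breathers, this means that the shift describes the outcome only for times short compared with $l/v\sim\eps^{-3}$.

The Theorem concerns small and comparable amplitudes, so it does not cover the strongly localized modes also simulated in Ref.~\cite{kh}. Within its time interval the drift exceeds the shift by an unbounded factor as $\eps\to0$, but remains less than one lattice spacing. Whether the breather keeps the velocity (\ref{v}) over many sites is left open.

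\end{document}
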